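\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ShST}{\mathrm{ShST}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Ptab}{\mathsf{P}}
\newcommand{\Qtab}{\mathsf{Q}}

\title{A bracketing rule for shifted tableau crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shifted tableaux, jeu de taquin, Sagan--Worley insertion, crystals}

\begin{document}

\begin{abstract}
Gillespie, Levinson and Purbhoo described coplactic operators $E_i,F_i,E_i',F_i'$ on shifted skew tableaux using lattice walks and critical substrings. We show that after a cyclic shift of the letters $i$ and $(i+1)'$ in the reading word, the unprimed operators are given by the ordinary bracketing rule and the primed operators change the first letter. The same shift reduces Sagan--Worley insertion of a word with two values to four short cases. This gives a short proof of their main theorem: the operators are coplactic, the highest-weight elements are the shifted Littlewood--Richardson tableaux, and every connected component contains exactly one of them.
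\end{abstract}

\maketitle

\section{Introduction}

In combinatorial terms, a \textbf{crystal} is a set of weighted objects with partially defined, mutually inverse operators $E_i$ and $F_i$, which add and subtract a simple root $\alpha_i$ from the weight. The notion comes from Kashiwara's work on quantum groups \cite{Kashiwara}; a general reference is \cite{BS}. For us $\alpha_i$ is the vector with $1$ and $-1$ in positions $i$ and $i+1$, and zeros elsewhere.

\subsection{Ordinary tableaux crystals}

On ordinary tableaux the operators are computed by the \textbf{bracketing rule}. In a string of $1$s and $2$s, regard each $2$ as an opening bracket and each $1$ as a closing bracket, and pair them in the usual way. The unpaired letters spell $1^a2^b$. Lowering turns the rightmost unpaired $1$ into a $2$, and raising turns the leftmost unpaired $2$ into a $1$. We will use two elementary properties of the pairing.
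\begin{itemize}
\item[(B1)] Raising and lowering do not change the pairs. In particular they undo each other.
\item[(B2)] The pairs of a consecutive substring are exactly the pairs of the whole string that lie inside it.
\end{itemize}
Applied to reading words, these operators commute with jeu de taquin, and their highest-weight elements are the Littlewood--Richardson tableaux.

\subsection{Shifted tableaux; results of this paper}

Write $\ShST(\lambda/\mu,n)$ for the set of shifted semistandard tableaux of shape $\lambda/\mu$ with letters $1'<1<\dots<n'<n$, with the conventions of Section~\ref{sec:background}. Our purpose is to give a simpler proof of the following theorem of Gillespie, Levinson and Purbhoo \cite[Theorem 1.1]{GLP}.

\begin{theorem}\label{thm:main}
For $1\le i<n$, the explicit rules on reading words in Definition~\ref{def:operators} give lowering operators $F_i,F_i'$ on $\ShST(\lambda/\mu,n)$, with partial inverses $E_i,E_i'$, such that:
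\begin{itemize}
\item[(i)] All of the operators commute with shifted jeu de taquin.
\item[(ii)] A tableau is of highest weight, meaning that every $E_i$ and $E_i'$ is undefined on it, if and only if it is a shifted Littlewood--Richardson tableau.
\item[(iii)] Every connected component of the graph of the operators contains exactly one highest-weight element.
\end{itemize}
\end{theorem}

Our rules look different from the original ones, but they define the same maps.

\begin{theorem}\label{thm:same}
The operators of Theorem~\ref{thm:main} are those of \cite{GLP}. In particular, $E_i$ and $F_i$ are also computed by transforming the final critical substring.
\end{theorem}

\subsubsection{Rotations and hook words}

Take $i=1$, and suppose that the word begins with $1$ or $2'$, as we may. Move every $1$ and $2'$ to the next position occupied by one of these two letters, cyclically, and leave the letters $1'$ and $2$ alone. The operator $F_1'$ changes the first letter of the result. The operator $F_1$ applies the bracketing rule to the other letters, reading the primed ones backwards and then the unprimed ones forwards. Afterwards the cyclic shift is undone.

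The proof rests on one computation, Lemma~\ref{lem:insertion}, which reads off both tableaux of the Sagan--Worley correspondence from this bracketing. By (B1) and (B2), the operators then preserve the recording tableau.

\subsection{Earlier work}

The operators, and the plan of proving coplacticity through the recording tableau and Haiman's dual equivalence \cite{Haiman}, are due to \cite{GLP}. The closest precursor of Lemma~\ref{lem:insertion} is the description of circled entries in \cite[Section 5]{GLP}, which also keeps track of the most recent $1$ or $2'$. The proof there uses separate case analyses to show that the endpoint of a lattice walk is invariant under Knuth moves, that $E_i$ and $F_i$ are inverse, that they are defined when they should be, that they preserve semistandardness, and that they preserve the recording tableau. Here Lemma~\ref{lem:insertion} replaces all of these. The later treatments known to us, such as \cite{GL,Rodrigues}, quote the theorem from \cite{GLP}.

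We use no result of \cite{GLP}. Our outside inputs are the basic theorems of Sagan, Worley and Haiman recalled in Section~\ref{sec:background}, on which the original proof also relies.

Reading primed and unprimed letters in opposite directions is an old idea. It occurs in Stembridge's lattice condition \cite{Stembridge}, and similar readings are used for a different crystal on shifted tableaux in \cite{AO,HPS}. The cyclic shift can be viewed as exchanging the order of the letters $1$ and $2'$. In that respect it is akin to Haiman's conversion \cite{HaimanMixed}, to tableau switching \cite{BSS}, and to odd reflections for crystals of Lie superalgebras \cite{Kwon}. We have not seen it applied to the operators of \cite{GLP}.

\subsection{Structure of the paper}

Section~\ref{sec:background} fixes conventions and states the results that we quote. Section~\ref{sec:rotation} contains the insertion computation, and Section~\ref{sec:operators} defines the operators. Part (i) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:coplactic}, and parts (ii) and (iii) in Section~\ref{sec:crystal}. Section~\ref{sec:walks} proves Theorem~\ref{thm:same} and is not needed for Theorem~\ref{thm:main}.

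\section{Background and Notation}\label{sec:background}

\subsection{Strings and words}

The letters $i'$ and $i$ both have \textbf{value} $i$. Two strings of letters represent the same \textbf{word} if they differ only in the primes on the leftmost letter of each value. The \textbf{weight} $\wt(w)$ counts the letters of each value.

The \textbf{standardization} $\std(w)$ is the permutation that ranks the letters of $w$ in increasing order, where equal unprimed letters increase from left to right and equal primed letters increase from right to left. It does not depend on the representative. A word is determined by its standardization and its weight. Indeed, these give the value of every letter, and a letter that is not the leftmost of its value is primed exactly when it ranks below the leftmost one.

\subsection{Shifted tableaux and jeu de taquin}

The shifted diagram of a strict partition $\lambda$ has $\lambda_r$ boxes in row $r$, starting at the diagonal box $(r,r)$. A filling of a shifted skew shape is \textbf{semistandard} if its rows and columns weakly increase, with no primed letter repeated in a row and no unprimed letter repeated in a column. Its \textbf{reading word} lists the rows from bottom to top, each from left to right. A filling is semistandard exactly when standardizing its reading word makes it a standard tableau.

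As in \cite{GLP}, we identify fillings of a given shape whose reading strings represent the same word. A \textbf{tableau} is a semistandard filling up to this identification.

On standard tableaux, inner and outer \textbf{slides} are performed in the usual way. On semistandard tableaux, slides preserve the weight and commute with standardization, and this determines them. Inner slides lead to a tableau $\rect(T)$ of straight shape that does not depend on the choices made \cite{Sagan,Worley}. Let $T_\nu$ be the tableau of straight shape $\nu$ with row $r$ filled by the letter $r$. We call $T$ a \textbf{Littlewood--Richardson tableau} if $\rect(T)=T_\nu$ for some $\nu$.

We write $G(T)=\varnothing$ when an operator $G$ is undefined on $T$. It is \textbf{coplactic} if $G(JT)=J(GT)$ for every slide $J$ into a given box, where $J\varnothing=\varnothing$.

\subsection{Insertion and shifted dual equivalence}

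\textbf{Sagan--Worley insertion} of a number into a shifted tableau with distinct entries begins as Schensted row insertion. Once a diagonal entry is bumped, it continues by columns: each bumped entry passes to the next column on the right, where it replaces the topmost larger entry or, failing that, is placed at the bottom. Inserting the letters of a permutation $s$ in order produces the \textbf{insertion tableau} $\Ptab(s)$. The \textbf{recording tableau} $\Qtab(s)$ has $j$ in the box created at step $j$, circled if that step used column insertion.

\begin{theorem}[Sagan \cite{Sagan}, Worley \cite{Worley}]\label{thm:SW}
A permutation $s$ is determined by the pair $(\Ptab(s),\Qtab(s))$. If $s$ is the reading word of a standard shifted skew tableau $S$, then $\Ptab(s)=\rect(S)$.
\end{theorem}

For a word $w$, put $\Qtab(w)=\Qtab(\std(w))$, and let $\Ptab(w)$ be the rectification of any tableau with reading word $w$. Thus $\Ptab(w)$ is the tableau with standardization $\Ptab(\std(w))$ and weight $\wt(w)$. It follows that \emph{a word $w$ is determined by $\Ptab(w)$ and $\Qtab(w)$}. For a tableau $T$, we write $\Ptab(T)$ and $\Qtab(T)$ for the two tableaux of its reading word.

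Two standard shifted tableaux are \textbf{dual equivalent} if they have the same shape, and still do after any common sequence of slides.

\begin{theorem}[{Haiman \cite[Lemma 2.11, Theorems 2.12 and 2.13]{Haiman}}]\label{thm:Haiman}
Let $S$ be a standard shifted skew tableau.
\begin{itemize}
\item[(a)] If $U$ is dual equivalent to $S$, then $\Qtab(U)=\Qtab(S)$.
\item[(b)] Every standard tableau with the shape of $\rect(S)$ is the rectification of a unique tableau dual equivalent to $S$.
\end{itemize}
\end{theorem}

\section{The rotation of a word}\label{sec:rotation}

In this section all letters come from $\{1',1,2',2\}$. We call $1$ and $2'$ the \textbf{middle} letters, and $1'$ and $2$ the \textbf{outer} letters. A string is \textbf{anchored} if it begins with a middle letter. Every nonempty word has an anchored representative.

\begin{definition}\label{def:rotation}
Let $w=w_1\cdots w_N$ be anchored. Its \textbf{rotation} $v=v_1\cdots v_N$ is formed by fixing the outer letters and moving each middle letter to the next position that holds a middle letter, the last one going to position $1$.

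The \textbf{hook word} $h$ of $w$ lists the primed letters of $v_2\cdots v_N$ from right to left, then the unprimed letters of $v_2\cdots v_N$ from left to right, with all primes erased.

The \textbf{profile} of $w$ is $(c,a,b,\beta)$, where $h$ has $c$ pairs, $a$ unpaired $1$s and $b$ unpaired $2$s, and $\beta=v_1$ is the last middle letter of $w$.
\end{definition}

Rotation is a bijection on anchored strings, since it preserves the set of positions of middle letters.

Let $h_j$ and $(c_j,a_j,b_j,\beta_j)$ be the hook word and profile of the prefix $w_1\cdots w_j$. For $j\ge2$ we have
\[
v_j=w_j\ \text{ if $w_j$ is outer},\qquad v_j=\beta_{j-1}\ \text{ if $w_j$ is middle}.
\]
So $h_j$ is the consecutive substring of $h$ coming from $v_2,\dots,v_j$. Writing $(c,a,b)$ for $(c_{j-1},a_{j-1},b_{j-1})$, we have the following recursion.
\begin{equation}\label{eq:table}
\begin{array}{c|c|l}
v_j & h_j & (c_j,a_j,b_j)\\ \hline
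2 & h_{j-1}\,2 & (c,a,b+1)\\
1' & 1\,h_{j-1} & (c,a+1,b)\\
1 & h_{j-1}\,1 & (c+1,a,b-1)\text{ if }b>0,\quad (c,a+1,0)\text{ if }b=0\\
2' & 2\,h_{j-1} & (c+1,a-1,b)\text{ if }a>0,\quad (c,0,b+1)\text{ if }a=0
\end{array}
\end{equation}

Let $R(c,a,b,\beta)$ be the straight shifted tableau with first row $1^{c+a}\,\beta\,2^b$ and second row $2^c$.

\begin{lemma}\label{lem:insertion}
If $w$ is anchored, with rotation $v$ and profile $(c,a,b,\beta)$, then
\[
\Ptab(w)=R(c,a,b,\beta).
\]
An entry $j\ge2$ of $\Qtab(w)$ lies in the second row if and only if $c_j>c_{j-1}$. It is circled if and only if $v_j$ is primed and $j$ is not on the diagonal.
\end{lemma}

\begin{proof}
We treat the letters of $w$ as distinct, ordered by standardization. We show by induction that after $j$ insertions the tableau has first row $A\,m\,B$ and second row $C$, where $m$ is the last middle letter inserted and
\begin{equation}\label{eq:form}
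A<m<C<B,\qquad |A|=c_j+a_j,\quad |B|=b_j,\quad |C|=c_j .
\end{equation}
The inequalities compare all entries of the blocks. For $j=1$ the tableau is just $m$.

Assume \eqref{eq:form} after $j-1$ steps, with parameters $(c,a,b)$, and insert $z=w_j$. If $z=2$ it is the largest letter so far, and if $z=1'$ it is the smallest. If $z$ is middle, it lies above all earlier letters of value $1$ and below all earlier letters of value $2$. Now $m$ is the largest earlier letter of value $1$ when $m=1$, and the smallest earlier letter of value $2$ when $m=2'$. So a middle letter $z$ is \emph{immediately above} $m$ if $v_j=1$, and \emph{immediately below} $m$ if $v_j=2'$. In both cases $z$ takes over the role of $m$.

\textbf{Case $v_j=2$.} The letter $z$ is appended to $B$, with no circle.

\textbf{Case $v_j=1'$.} The letter $z$ bumps the first entry of row $1$, and column insertion pushes that row one box to the right. Thus $z$ joins $A$, and $j$ is circled.

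\textbf{Case $v_j=1$.} The letter $z$ lands just after $m$, and $m$ joins $A$. If $b>0$, then $z$ bumps the first entry of $B$, which is appended to $C$. There is no circle.

\textbf{Case $v_j=2'$.} The letter $z$ bumps $m$. The entries of $Az$ fill columns $1,\dots,c+a+1$ of row $1$ and are smaller than those of $mC$, so none of them is bumped afterwards.

If $a>0$, then $m$ enters row $2$ and pushes $C$ one box to the right, so row $2$ becomes $mC$. Column insertion is used unless $c=0$, which is when the new box is diagonal.

If $a=0$ and $c>0$, then $m$ pushes $C$ to the right in the same way, until the last entry of $C$ is column-inserted into column $c+2$. If $a=c=0$, then $m$ is diagonal and is itself column-inserted into column $c+2$. That column is empty or holds only the first entry of $B$. So in both situations the last entry of $mC$ becomes the first entry of $B$, pushing the rest of $B$ to the right, and $j$ is circled.

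In each case the inequalities in \eqref{eq:form} persist, the sizes of the blocks change as in \eqref{eq:table}, and the new box is as claimed. Finally, the standardization of $R(c,a,b,\beta)$ has the form \eqref{eq:form}, with $m$ in the place of $\beta$. Its weight is $(c+a,c+b)+\wt(\beta)=\wt(v)=\wt(w)$. Hence it equals $\Ptab(w)$.
\end{proof}

In particular, every nonempty straight tableau with values in $\{1,2\}$ has the form $R(c,a,b,\beta)$. A tableau with two rows determines its four parameters. A tableau with one row is $1^r2^s$. It equals $R(0,r-1,s,1)$ if $r>0$, and it equals $R(0,r,s-1,2')$ if $s>0$.

\section{The operators $E$, $F$, $E'$ and $F'$}\label{sec:operators}

\begin{definition}\label{def:operators}
To apply $f$, $e$, $f'$ or $e'$ to an anchored string, form its rotation $v$, make the following change if possible, and undo the rotation.
\begin{itemize}
\item For $f$, take the letter of $v$ that gives the rightmost unpaired $1$ of the hook word, and change it by $1\mapsto2$ or $1'\mapsto2'$.
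\item For $e$, take the letter of $v$ that gives the leftmost unpaired $2$ of the hook word, and change it by $2\mapsto1$ or $2'\mapsto1'$.
\item For $f'$, change $v_1$ from $1$ to $2'$. For $e'$, change $v_1$ from $2'$ to $1$.
\end{itemize}
Let $G$ be one of $F,E,F',E'$, and let $g$ be the corresponding lowercase operator. For a word $w$, let $G(w)$ be the word represented by $g(u)$, where $u$ is any anchored representative of $w$ on which $g$ is defined. If there is none, $G(w)=\varnothing$. As the only exception, on words of length one we set $F=F'$ and $E=E'$.

On a word with arbitrary values, $G_i$ applies $G$ to the subword of values $i$ and $i+1$, which play the roles of $1$ and $2$. On a tableau, $G_i$ acts through the reading word.
\end{definition}

\begin{example}
Here is a maximal chain for $f$, with the single pair of the hook word underlined.
\[
\begin{array}{c|c|c}
\text{string} & \text{rotation} & \text{hook word}\\ \hline
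1\,2\,1'\,1\,1\,1'\,2'\,2 & 2'\,2\,1'\,1\,1\,1'\,1\,2 & 11\underline{21}112\\
1\,2\,1'\,1\,2'\,1'\,2\,2 & 2'\,2\,1'\,1\,1\,1'\,2\,2 & 11\underline{21}122\\
1\,2\,1'\,2'\,2\,1'\,2\,2 & 2'\,2\,1'\,1\,2\,1'\,2\,2 & 11\underline{21}222\\
2'\,2\,1\,2'\,2\,1'\,2\,2 & 2'\,2\,2'\,1\,2\,1'\,2\,2 & 12\underline{21}222\\
2'\,2\,1\,2'\,2\,2'\,2\,2 & 2'\,2\,2'\,1\,2\,2'\,2\,2 & 22\underline{21}222
\end{array}
\]
The first string has profile $(1,4,1,2')$. Its insertion tableau has rows $111112'2$ and $2$.
\end{example}

To describe the effect on $\Ptab(w)$, we define operators $\bar G$ on straight tableaux with values in $\{1,2\}$. On tableaux with two rows, put
\begin{align*}
\bar F&:\ R(c,a,b,\beta)\longmapsto R(c,a-1,b+1,\beta)\qquad(a>0),\\
\bar F'&:\ R(c,a,b,1)\longmapsto R(c,a,b,2').
\end{align*}
On tableaux with one row, both $\bar F$ and $\bar F'$ send $1^r2^s$ to $1^{r-1}2^{s+1}$ when $r>0$. They are undefined in all other cases. Let $\bar E$ and $\bar E'$ be their partial inverses.

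\begin{proposition}\label{prop:PQ}
Each operator $G$ is well defined on words. The word $G(w)$ is defined if and only if $\bar G(\Ptab(w))$ is, and then
\[
\Ptab(G(w))=\bar G(\Ptab(w)),\qquad \Qtab(G(w))=\Qtab(w).
\]
In particular, $E$ and $F$ are partial inverses, and so are $E'$ and $F'$.
\end{proposition}

\begin{proof}
Words of length at most one are immediate, so let $w$ be longer. Suppose $g$ is defined on an anchored representative $u$ of $w$, with rotation $v$. The operator $g$ does not change which of $v_2,\dots,v_N$ are primed. By (B1) it does not change the pairs of the hook word, so by (B2) it does not change any $c_j$. Lemma~\ref{lem:insertion} now gives $\Qtab(g(u))=\Qtab(w)$ and $\Ptab(g(u))=\bar G(\Ptab(w))$. These two tableaux determine the word of $g(u)$, which is therefore independent of $u$.

Conversely, suppose $\bar G(\Ptab(w))$ is defined. We need a representative on which $g$ is defined. If $\Ptab(w)$ has two rows, it determines the profile, and any anchored representative will do.

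If $\Ptab(w)$ has one row, then we can write $\Ptab(w)=R(0,a,b,\beta)$ with $a>0$, $b>0$, $\beta=1$ or $\beta=2'$, according as $g$ is $f$, $e$, $f'$ or $e'$. (The first two cases use that the length is at least two.) Take the rotation $v$ of any anchored representative of $w$. Set $v_1=\beta$, and reassign the values of $v_2,\dots,v_N$, keeping their primes, so that the hook word is $1^a2^b$. Undoing the rotation gives an anchored string of profile $(0,a,b,\beta)$, on which $g$ is defined. By Lemma~\ref{lem:insertion} it has the same $\Ptab$ and $\Qtab$ as $w$, so it represents $w$.

The last assertion follows from the corresponding fact for $\bar G$.
\end{proof}

\section{Coplacticity}\label{sec:coplactic}

We have not yet checked that the operators preserve semistandardness. Both this and coplacticity follow from the invariance of the recording tableau.

\begin{lemma}\label{lem:transfer}
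Let $T$ be a tableau, and let $w^*$ be a word with $\Qtab(w^*)=\Qtab(T)$. Then the filling $T^*$ of the shape of $T$ with reading word $w^*$ is semistandard. For any slide $J$, the tableaux $JT$ and $JT^*$ have the same shape and the same recording tableau.
\end{lemma}

\begin{proof}
The tableaux $\Ptab(w^*)$ and $\rect(T)$ have the same shape. By Theorem~\ref{thm:Haiman}(b), some standard tableau $U$ dual equivalent to $\std(T)$ rectifies to $\Ptab(\std(w^*))$. By Theorem~\ref{thm:Haiman}(a), $\Qtab(U)=\Qtab(w^*)$. So the reading word of $U$ is $\std(w^*)$, by Theorem~\ref{thm:SW}. Thus $\std(T^*)=U$ is standard, and $T^*$ is semistandard.

The standardizations of $JT$ and $JT^*$ are again dual equivalent, and Theorem~\ref{thm:Haiman}(a) gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
First let $T$ have values in $\{1,2\}$, and let $J$ be a slide. Since $\Ptab(JT)=\Ptab(T)$, Proposition~\ref{prop:PQ} shows that $G$ is defined on both of $T$ and $JT$ or on neither. Suppose it is defined on both. By Proposition~\ref{prop:PQ} and Lemma~\ref{lem:transfer}, $GT$ and $G(JT)$ are semistandard. Moreover, $G(JT)$ and $J(GT)$ both have the shape of $JT$, the recording tableau $\Qtab(JT)$, and the insertion tableau $\bar G(\Ptab(T))$. Hence they are equal.

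For general $T$, the entries of values $i$ and $i+1$ form a skew subtableau, and $G_i$ replaces it by another with the same shape and values in $\{i,i+1\}$. So $G_i$ preserves semistandardness. An inner slide on $T$ consists of a slide through the smaller entries, then one through this subtableau, then one through the larger entries. An outer slide has the same stages in reverse order. The first stage is the same for $T$ and $G_iT$. The second commutes with $G_i$ by the previous paragraph, and in particular vacates the same box. So the third is also the same.
\end{proof}

\section{Doubled crystal structure}\label{sec:crystal}

The lowering operators subtract $\alpha_i$ from the weight and the raising operators add it. Hence repeated raising takes any tableau to one of highest weight.

\begin{proposition}\label{prop:straight}
If $\ShST(\nu,n)$ is nonempty, its only highest-weight element is $T_\nu$. Consequently its graph is connected.
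\end{proposition}

\begin{proof}
A highest-weight element exists, so it suffices to raise any $T\ne T_\nu$. Values increase strictly along the diagonal, so every entry in row $r$ has value at least $r$. Let $r$ be the first row containing a value greater than $r$, and let $i+1>r$ be the value of its last entry. All higher rows have values less than $i$. So the subword of values $i,i+1$ ends with a letter of value $i+1$.

Relabel these values as $1,2$ and take an anchored representative. If it ends in $2'$, then $e'$ is defined on it. If it ends in $2$, then its hook word ends in an unpaired $2$, and $e$ is defined on it. So $E_i'(T)$ or $E_i(T)$ is defined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
By (i), $T$ is of highest weight exactly when $\rect(T)$ is. Part (ii) thus follows from Proposition~\ref{prop:straight}.

For (iii), let $\mathcal C$ be a connected component. Choose a sequence of slides that takes one of its elements to a straight shape $\nu$. By (i), the same slides apply to every element of $\mathcal C$ and pass through the same shapes. They define a map $\mathcal C\to\ShST(\nu,n)$ that commutes with all the operators. It is injective, because a single sequence of reverse slides undoes it. It is surjective, because its image is closed under the operators and $\ShST(\nu,n)$ is connected. So $\mathcal C\cong\ShST(\nu,n)$, and Proposition~\ref{prop:straight} completes the proof.
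\end{proof}

\begin{remark}
Let $f^\lambda_{\mu\nu}$ count the Littlewood--Richardson tableaux of shape $\lambda/\mu$ and weight $\nu$. The proof shows that $\ShST(\lambda/\mu,n)$ is a disjoint union of $f^\lambda_{\mu\nu}$ copies of $\ShST(\nu,n)$, for each $\nu$ with at most $n$ parts. Summing $x^{\wt}$ over all representatives gives the expansion $Q_{\lambda/\mu}=\sum_\nu f^\lambda_{\mu\nu}Q_\nu$ of skew Schur $Q$-functions, as in \cite{GLP}.
\end{remark}

\section{Lattice walks and critical strings}\label{sec:walks}

We now prove Theorem~\ref{thm:same}. It is enough to consider words with values in $\{1,2\}$.

\subsection{The original definitions}

The \textbf{lattice walk} of a string starts at the origin. A letter $1'$ steps east and a letter $2$ steps north. From a point on an axis, $1$ steps east and $2'$ steps north. From any other point, $1$ steps south and $2'$ steps west. All representatives of a word have the same walk. The \textbf{location} of a consecutive substring is the point $(x,y)$ reached just before it. The \textbf{critical substrings} are listed below, where a star denotes any number of repetitions, possibly zero.
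\[
\begin{array}{c|c|c|c}
\text{type} & \text{substring} & \text{location} & \text{replacement}\\ \hline
\mathrm{1F} & 1(1')^*2' & y=0,\ \text{ or }\ y=1,\ x\ge1 & 2'(1')^*2\\
\mathrm{2F} & 1(2)^*1' & x=0,\ \text{ or }\ x=1,\ y\ge1 & 2'(2)^*1\\
\mathrm{3F} & 1 & y=0 & 2\\
\mathrm{4F} & 1' & x=0 & 2'\\
\mathrm{5F} & 1\text{ or }2' & x=1,\ y\ge1 & \text{none}
\end{array}
\]
Among the critical substrings of all representatives of a word, the \textbf{final} one is the one that starts last, with ties going to the longest. In \cite[Section 5.1]{GLP}, $F$ replaces the final critical substring, and is undefined if that has type 5F or does not exist. The operator $E$ is defined there as $\eta F\eta$, where $\eta$ exchanges $1'\leftrightarrow2$ and $1\leftrightarrow2'$. In \cite[Section 3]{GLP}, $F'(w)$ and $E'(w)$ are the words with the standardization of $w$ and with weights $\wt(w)-\alpha_1$ and $\wt(w)+\alpha_1$, when these exist.

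By the rule for a step labelled $1$, the location condition for 1F says that the last letter has location with $y=0$. The condition for 2F says that the last letter has location with $x=1$.

\subsection{Comparison with the bracketing rule}

\begin{lemma}\label{lem:walk}
After $j\ge1$ steps, the walk of an anchored string $w$ is at
\[
(a_j,b_j)+\wt(\beta_j)=\wt(w_1\cdots w_j)-(c_j,c_j).
\]
\end{lemma}

\begin{proof}
The two expressions are equal because rotation preserves weight, and they are correct for $j=1$. Step $j$ of the walk is $\wt(w_j)-(1,1)$ if $w_j$ is middle and starts off the axes, and is $\wt(w_j)$ otherwise. By induction, the step starts off the axes exactly when $\beta_{j-1}=1$ and $b_{j-1}>0$, or $\beta_{j-1}=2'$ and $a_{j-1}>0$. By \eqref{eq:table}, the step is therefore $\wt(w_j)-(1,1)$ exactly when $c_j=c_{j-1}+1$.
\end{proof}

Together with Lemma~\ref{lem:insertion}, this recovers the theorem of \cite{GLP} that the walk determines the rectification shape, which is $(N-c,c)$.

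\begin{lemma}\label{lem:critical}
Let $w$ be an anchored string. Among its critical substrings ending at a position $j\ge2$, take one that ends last. If it has type 1F, 2F, 3F or 4F, then replacing it gives $f(w)$. If it has type 5F, or if there is no such substring, then $f(w)$ is undefined.
\end{lemma}

\begin{proof}
We follow the rightmost unpaired $1$ as the hook word grows. Fix $j\ge2$. Let $(c,a,b,\beta)$ be the profile of $w_1\cdots w_{j-1}$, and let $(x,y)=(a,b)+\wt(\beta)$ be the location of $w_j$. Let $k<j$ be the position of $\beta$, so that only outer letters lie between positions $k$ and $j$. By \eqref{eq:table}, the letter $v_j$ enters $h_j$ as its rightmost unpaired $1$ in exactly two cases.

\textbf{Case 1: $v_j=1$ and $b=0$.} Equivalently, $w_j$ is middle and $y=0$. Then $w_k=1$, and no $2$ lies between positions $k$ and $j$. So this case occurs exactly when a substring of type 3F (if $w_j=1$) or 1F (if $w_j=2'$) ends at $j$. Changing $v_j$ to $2$ removes $j$ from the positions of middle letters. After undoing the rotation, $(w_k,w_j)$ has become $(w_j,2)$, which is the prescribed replacement.

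\textbf{Case 2: $v_j=1'$ and $a=0$.} Equivalently, $w_j=1'$, and either $w_k=2'$ and $x=0$, or $w_k=1$ and $x=1$. Since $a=0$, no $1'$ lies between positions $k$ and $j$. So this case occurs exactly when a substring of type 4F or 2F ends at $j$. Changing $v_j$ to $2'$ adds $j$ to the positions of middle letters. After undoing the rotation, $(w_k,w_j)$ has become $(2',w_k)$, which is again the prescribed replacement.

Next, $w_j$ has type 5F exactly when $v_j=2'$ and $a=1$, or $v_j=1$, $a=0$ and $b>0$. In both situations $h_j$ has no unpaired $1$. At every remaining step, the rightmost unpaired $1$ stays the same letter or stays absent, because it can only be paired by a step with $v_j=2'$ and $a=1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
We begin with $F$. Suppose that the final critical substring $u$ of a word $w$ ends at a position $j\ge2$. We may take the representative containing $u$ to be anchored: either $u$ contains the first letter, which is then $1$, or the prime on that letter is irrelevant.

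No critical substring of this representative ends later than $u$. By finality it would start before $u$, so the first letter of $u$ would be interior to it. That letter would be an outer letter located at $x\ge1$, and no critical substring begins that way.

So Lemma~\ref{lem:critical} applies to $u$. If $u$ is not of type 5F, replacing it gives our $F(w)$. If $u$ is of type 5F, then $f$ is undefined on this representative, so $a=0$. The step $u$ goes south or west, so $c>0$. Hence $F(w)=\varnothing$ by Proposition~\ref{prop:PQ}.

Otherwise, no representative has a critical substring ending after position $1$. If $w$ has no letter of value $1$, both rules give $\varnothing$. If it has one, the first such letter is of type 4F when primed, so it is in position $1$. A second letter would give a representative beginning with $11$, $11'$ or $12'$, and hence a critical substring ending at position $2$. So $w=1$, and both rules give $2$.

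The map $\eta$ commutes with rotation. It reverses the hook word and exchanges its $1$s and $2$s. Thus our operators satisfy $E=\eta F\eta$, and the two definitions of $E$ agree.

Finally, two words have the same standardization exactly when their recording tableaux agree and their insertion tableaux have the same standardization. Tableaux $R(c,a,b,\beta)$ with two rows have the same standardization exactly when they share $(c,a,b)$, and all one-row tableaux of a given size have the same standardization. So $\bar F'(R)$ is the tableau with the standardization of $R$ and weight $\wt(R)-\alpha_1$, and is undefined when there is none. By Proposition~\ref{prop:PQ}, the two definitions of $F'$ agree, and so do their inverses.
\end{proof}

\begin{remark}
Both rules give $F(121)=\varnothing$, since the last letter has type 5F. A remark in Section 5.1 of the first arXiv version of \cite{GLP} overlooks this letter and states a different value.
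\end{remark}

\end{document}
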